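# Powers of positive stable random variables: the complete range of self-decomposability, and the GGC and HCM properties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Z_\alpha$ be a positive $\alpha$-stable random variable. We prove that $Z_\alpha^p$, $p\neq0$, is self-decomposable if and only if either $p>0$, or $\alpha\le 1/2$ and $p\le-\alpha/(1-\alpha)$. The case $p>0$ answers a question of Bosch and Simon. A negative power is a generalized gamma convolution (GGC) exactly when it is self-decomposable. A positive power is a GGC as soon as $p\ge 1/(8\lfloor1/\alpha\rfloor)$, and $8$ cannot be replaced by $9$. Finally, the threshold power for hyperbolic complete monotonicity is $\alpha+\Theta(\alpha^{3/2})$ as $\alpha\to0$.

## 1. Introduction

Let $0<\alpha<1$ and $\mathbb E e^{-\lambda Z_\alpha}=e^{-\lambda^\alpha}$. An infinitely divisible (ID) law on $[0,\infty)$ is *self-decomposable* (SD) if its Lévy measure is $\ell(x)\,dx/x$ with $\ell$ nonincreasing. It is a GGC if $\ell$ is completely monotone (CM). A function $f$ is *hyperbolically completely monotone* (HCM) if $f(uv)f(u/v)$ is CM in $v+1/v$ for each $u>0$. A random variable is HCM if its density is. One has
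$$\mathrm{HCM}\subset\mathrm{GGC}\subset\mathrm{SD}\subset\mathrm{ID}.$$

### Known results

*Positive powers.* Patie [P] proved that $Z_\alpha^\alpha$ is SD. Bosch and Simon [BS13] proved that all positive powers of $Z_{1/2}$ are SD, and asked whether this holds for every $\alpha$. They later showed [BS16, §3.2], with details given in [W], that
$$Z_\alpha^p\text{ is a GGC for }p\ge\alpha/2. \tag{1}$$
Wang [W] proved that $Z_\alpha^p$ is ID for all $p>0$, and is a GGC for all $p>0$ when $1/\alpha$ is an integer. Self-decomposability for $0<p<\alpha/2$ and $1/\alpha\notin\mathbb N$ is left open there.

*Negative powers.* Jedidi and Simon [JS] proved that, for $p<0$,
$$Z_\alpha^p\text{ is ID}\iff p\le-\alpha/(1-\alpha). \tag{2}$$
In this range they proved SD for $\alpha\le1/2$, and the GGC property for $\alpha\le 1/4$, $p\le-4\alpha$. Self-decomposability for $\alpha>1/2$ is listed as open in [W].

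*The HCM property.* This property depends only on $|p|$ and is preserved when $|p|$ increases. Bosch [Bo] showed that it requires $\alpha\le1/2$ and $|p|\ge\alpha/(1-\alpha)$. Bosch and Simon [BS16] proved that
$$Z_\alpha^p\text{ is HCM for }\alpha\le1/2,\ |p|\ge1. \tag{3}$$
For $\alpha\le 1/2$ put
$$p_*(\alpha)=\inf\{p>0: Z_\alpha^p\text{ is HCM}\}.$$
Bosch conjectured that $p_*(\alpha)=\alpha/(1-\alpha)$. By work of Fourati, this is true for $\alpha\in[1/3,1/2]$ [F13] and false in general [F16]. It fails for all $\alpha<1/5$ by [HSW, Remark 9].

### New results

**Theorem 1.** *Let $0<\alpha<1$ and $p\ne0$. Then $Z_\alpha^p$ is self-decomposable if and only if*
$$p>0,\qquad\text{or}\qquad \alpha\le\tfrac12\ \text{ and }\ p\le-\frac{\alpha}{1-\alpha}.$$

**Theorem 2.**

(a) *For $p<0$, $Z_\alpha^p$ is a GGC if and only if $\alpha\le1/2$ and $p\le-\alpha/(1-\alpha)$.*

(b) *$Z_\alpha^p$ is a GGC whenever $p\ge \dfrac1{8\lfloor1/\alpha\rfloor}$. In particular, this holds whenever $p\ge\alpha/4$.*

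(c) *For all $\alpha$ close enough to $1$, $Z_\alpha^{1/9}$ is not a GGC. Thus $8$ cannot be replaced by $9$ in* (b).

**Theorem 3.** *If $\alpha\le1/3$, then $Z_\alpha^p$ is HCM whenever*
$$|p|\ge\min\{\tfrac32\alpha,\ \alpha+3\alpha^{3/2}\}.$$
*Moreover,*
$$\frac1\pi\le\liminf_{\alpha\to0}\frac{p_*(\alpha)-\alpha}{\alpha^{3/2}}\le\limsup_{\alpha\to0}\frac{p_*(\alpha)-\alpha}{\alpha^{3/2}}\le3 .$$

These theorems strengthen all three parts of the main theorem of [W], and settle both self-decomposability problems left open there. We do not determine the exact GGC threshold for positive powers, nor the exact value of $p_*(\alpha)$ for $\alpha<1/3$.

The recent preprints [Sj, WY] show that the GGC class is stable under powers greater than one. Our proofs do not use this result.

## 2. Tools

Factors in products and quotients of random variables are independent. We write $\Gamma_a$ and $B_{a,b}$ for gamma and beta variables, $\psi=\Gamma'/\Gamma$, and $\mathbb H$ for the open upper half-plane. The letter $C$ denotes positive constants.

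**(T1)** [B92, Chapters 3 and 5, and Theorem 6.1.1]. The GGCs are the laws with Laplace transform $\exp(-a\lambda-\int\log(1+\lambda/t)\,U(dt))$, where $a\ge0$ and $U\ge0$. They are closed under independent sums and weak limits. A function $L$ is the Laplace transform of a GGC if and only if $L$ is HCM and $L(0+)=1$. HCM functions are closed under pointwise limits, products, multiplication by $Cx^\gamma$ with $\gamma\in\mathbb R$, and the substitutions $x\mapsto x^\gamma$ with $|\gamma|\le1$.

**(T2)** [B15, Theorem 1]. The product of independent GGCs is a GGC.

**(T3)** [BY]. Let $\xi$ be a Lévy process without positive jumps, with $\mathbb Ee^{s\xi_1}=e^{\Psi(s)}$ and $\Psi'(0+)>0$. Let $I=\int_0^\infty e^{-\xi_t}dt$. Then the law of $1/I$ is determined by its moments
$$\mathbb E I^{-n}=\Psi'(0+)\frac{\Psi(1)\cdots\Psi(n-1)}{(n-1)!},\qquad n\ge1 .$$
Such an $I$ is SD. Indeed, at the first passage time $T_a$ above $a>0$ one has $\xi_{T_a}=a$. Hence $I=\int_0^{T_a}e^{-\xi_t}dt+e^{-a}I'$, where $I'$ is a copy of $I$ independent of the first term. This route to self-decomposability is the one used in [P, BS13].

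**(T4)** [Z, Chapter 2]. The variable $M_\alpha=Z_\alpha^{-\alpha}$ satisfies
$$\mathbb EM_\alpha^s=\frac{\Gamma(1+s)}{\Gamma(1+\alpha s)},\qquad s>-1.$$
Its density $g=g_\alpha$ is bounded on $[0,\infty)$ and extends to an entire function, with
$$g(z)=\sum_{n\ge0}\frac{(-z)^n}{n!\,\Gamma(1-\alpha-\alpha n)},\qquad \alpha z\,g(z)=\frac1{2\pi i}\int_{\rm Ha}e^{\zeta-z\zeta^\alpha}d\zeta . \tag{4}$$
Here $\rm Ha$ is a Hankel contour.

## 3. All positive powers are self-decomposable

By (1) we may assume $0<p<\alpha$. Put $\beta=1/\alpha$ and $r=p/\alpha\in(0,1)$.

**Lemma 4.** *Let $Q(z)=((1+z)^\beta-1)/z$. Then $Q^{p-1}$ is decreasing and convex on $(0,\infty)$.*

*Proof.* Put $A_j=\int_0^1v^j(1+zv)^{\beta-1-j}dv$. Then
$$Q=\beta A_0,\qquad Q'=\beta(\beta-1)A_1>0,\qquad Q''=\beta(\beta-1)(\beta-2)A_2 .$$
So $Q^{p-1}$ decreases. Its convexity is equivalent to $QQ''\le(2-p)Q'^2$, which is clear if $\beta\le2$.

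Let $\beta>2$. The substitution $w=v/(1+zv)$ gives
$$A_j=\int_0^{w_*}w^j(1-zw)^{-\beta-1}dw,\qquad w_*=\frac1{1+z}.$$
The weight $(1-zw)^{-\beta-1}$ is increasing, so $A_1\ge w_*A_0/2$. Also $A_2\le w_*A_1$. Hence $A_0A_2\le2A_1^2$, and
$$\frac{QQ''}{Q'^2}\le2\,\frac{\beta-2}{\beta-1}=2-\frac2{\beta-1}<2-\alpha<2-p.\qquad\square$$

Define
$$J(y)=\int_1^y(y-t)^{-r}(t^\beta-1)^{p-1}dt,\qquad y>1 .$$
Setting $t=1+zv$ gives
$$J(1+z)=z^{p-r}\int_0^1(1-v)^{-r}v^{p-1}Q(zv)^{p-1}dv .$$
Products of positive decreasing convex functions are decreasing and convex. Since $p<r$, Lemma 4 shows that $J$ is decreasing and convex, with $J(\infty)=0$.

For $u\ge0$, Fubini's theorem and two beta integrals give
$$\begin{aligned}\int_1^\infty y^{-u-2}J(y)\,dy&=\mathrm B(1-r,u+1+r)\int_1^\infty t^{-u-1-r}(t^\beta-1)^{p-1}dt\\&=\alpha\,\mathrm B(1-r,u+1+r)\,\mathrm B(p,1+\alpha u)=\frac{c\,\phi(u)}{u+1},\end{aligned}$$
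where $c=\alpha\Gamma(1-r)\Gamma(p)$ and
$$\phi(u)=\frac{\Gamma(1+r+u)\,\Gamma(1+\alpha u)}{\Gamma(1+u)\,\Gamma(1+p+\alpha u)} .$$
Writing $J(y)=\int_y^\infty(-J')$, we get $c\,\phi(u)=\int_1^\infty(1-y^{-u-1})(-J'(y))\,dy$. Therefore
$$\phi(u)=\phi(0)+\frac1c\int_0^\infty(1-e^{-ux})\,(-J'(e^x))\,dx .$$

The function $-J'(e^x)/c$ is nonnegative and decreases to $0$. It thus equals $\Pi((x,\infty))$ for a positive measure $\Pi$ on $(0,\infty)$, and
$$u\phi(u)=\phi(0)u+\int_0^\infty(e^{-ux}-1+ux)\,\Pi(dx).$$
The left side is finite, so $\int(x\wedge x^2)\,\Pi(dx)<\infty$. Hence $\Psi(s)=s\phi(rs)$ is the Laplace exponent of a Lévy process without positive jumps, with $\Psi'(0+)=\phi(0)>0$.

Let $\mu(s)=\mathbb EZ_\alpha^{-ps}=\Gamma(1+rs)/\Gamma(1+ps)$. Then $\Psi(s)=s\mu(s+1)/\mu(s)$, so the product in (T3) telescopes to $\mathbb EI^{-n}=\mu(n)$. Thus $Z_\alpha^p$ has the law of $I$, and is SD. This proves Theorem 1 for $p>0$. $\square$

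## 4. A criterion for the GGC property

Call a function $k\ge0$ on $(0,\infty)$ *admissible* if $k(x)\,dx/x$ is a Lévy measure. Let $\xi_k$ be an ID variable with this Lévy measure and no Gaussian part. It is defined up to an additive constant.

Let $\mathcal G$ be the set of admissible $k$ such that $e^{\xi_k}$ is a GGC. By (T1) and (T2), $\mathcal G$ is closed under finite sums. It is also closed under increasing limits and countable sums whenever the result is admissible.

Malmsten's formula states that, for $A,B>0$ and $s\ge0$,
$$\log\frac{\Gamma(A+Bs)}{\Gamma(A)}=B\psi(A)s+\int_0^\infty(e^{-sx}-1+sx)\,\frac{e^{-Ax/B}}{1-e^{-x/B}}\,\frac{dx}x .$$
We call $e^{-Ax/B}/(1-e^{-x/B})$ the *kernel* of $\Gamma(A+Bs)$. The kernel of a ratio of products of such factors is the corresponding signed sum. With the notation
$$\kappa_q(x)=\frac1{e^{qx}-1}=\sum_{n\ge1}e^{-nqx},$$
the kernel of $\Gamma(1+s/q)$ is $\kappa_q$. If a ratio has kernel in $\mathcal G$, then it equals $C\,\mathbb EX^{-s}$ for a positive GGC variable $X$.

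The next lemma extends the argument behind Bondesson's theorem that the exponential of a GGC is a GGC [B15, Theorem 3].

**Lemma 5.** *Suppose $|k|$ is admissible, and put*
$$\mathcal Tk(z)=\frac{1-z^{-1}}{\log z}\,k(\log z),\qquad z>1 .$$
*If $y\mapsto\mathcal Tk(1+y)$ is CM on $(0,\infty)$, then $k\in\mathcal G$.*

*Proof.* The hypothesis forces $k\ge0$. The image of $k(x)\,dx/x$ under $y=e^x-1$ is the Lévy measure $\mathcal Tk(1+y)\,dy/y$. Write $\mathcal Tk(1+y)=\int e^{-yt}U(dt)$. Necessarily $U(\{0\})=0$. Restricting $U$ to $[1/N,N]$ produces functions $k_N\uparrow k$. We may therefore assume that $U$ has compact support in $(0,\infty)$.

Let $S$ be the driftless subordinator with Lévy measure $\mathcal Tk(1+y)\,dy/y$. Its increments are GGCs. By (T2), so is
$$P_n=\prod_{j=1}^n\big(1+S_{j/n}-S_{(j-1)/n}\big).$$
Let $P=\prod_{t\le1}(1+\Delta S_t)$. Since $S$ is the sum of its jumps, $P_n\le P$. Any finite set of jump times is eventually separated by the partition, so $\liminf P_n\ge P$. Thus $P_n\to P$ almost surely, and $P$ is a GGC. Finally, $\log P=\sum_{t\le1}\log(1+\Delta S_t)$ is a version of $\xi_k$. $\square$

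**Lemma 6.** *The following functions belong to $\mathcal G$:*

(i) $e^{-ax}$, *for $a>0$;*

(ii) $(1-e^{-\sigma x})(\kappa_q(x)-\kappa_1(x))$, *for $\sigma>0$ and $0<q<1$;*

(iii) $(e^{-cx}-e^{-dx})/(1-e^{-2x})$, *for $0<c\le d$ and $d\ge1$.*

*Proof.* (i) Here $\mathcal Tk(z)=\int_a^{a+1}z^{-u}du$, which is CM.

(ii) We have
$$(1-z^{-1})(\kappa_q-\kappa_1)(\log z)=\frac{1-z^{q-1}}{z^q-1}=\frac{\sin\pi q}{\pi}\int_0^\infty\frac{v^{q-1}(1+v)}{|v^qe^{i\pi q}-1|^2}\,\frac{dv}{z+v}. \tag{5}$$
The second equality is Cauchy's formula on $\mathbb C\setminus(-\infty,0]$. The function is analytic there, is $O(|z|^{q-1})$ at $0$, and is $O(|z|^{-q})$ at infinity. Now $\mathcal Tk$ is the product of the CM function (5) and the CM function $\int_0^\sigma z^{-u}du$.

(iii) Cutting $[c,d]$ at $c+2,c+4,\dots$, we may assume $b=(d-c)/2\in(0,1]$. The function is the kernel of $\mathbb EX^{-s}$ for $X=B_{c/2,b}^{-1/2}$. The density of $X-1$ is
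$$C\,y^{b-1}(2+y)^{b-1}(1+y)^{1-d},$$
which is HCM. Hence $X$ is a GGC. (This is also a case of [BS15, Theorem 2].) $\square$

Below we use the gamma densities $\gamma_u(t)=e^{-t}t^{u-1}/\Gamma(u)$. The Laplace transform of $\gamma_u$ is $(1+y)^{-u}$.

## 5. Negative powers

By (2), Theorem 2(a) and the rest of Theorem 1 follow from Propositions 7 and 9.

**Proposition 7.** *If $\alpha>1/2$ and $r>0$, then $M_\alpha^r$ is not SD.*

*Proof.* Suppose that it is SD, with Laplace transform $L$, drift $a$ and Lévy measure $\ell(x)\,dx/x$. Then
$$-\lambda L'(\lambda)/L(\lambda)=a\lambda+\int_0^\infty e^{-x}\ell(x/\lambda)\,dx$$
is nondecreasing. So $t\mapsto\log L(e^t)$ is concave. Put
$$R(\varepsilon)=\int_0^\infty e^{-x^r}g(\varepsilon x)\,dx,\qquad\text{so that}\qquad R(e^{-t/r})=e^{t/r}L(e^t).$$
The function $\log R(e^{-t/r})$ is concave and has the finite limit $\log R(0)$ as $t\to+\infty$. It is therefore nondecreasing, and $R(\varepsilon)\le R(0)$ for all $\varepsilon>0$.

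On the other hand, $g'(0)=-1/\Gamma(1-2\alpha)>0$. Since $|g(x)-g(0)|\le Cx$, dominated convergence gives $R'(0+)=g'(0)\int_0^\infty xe^{-x^r}dx>0$. This is a contradiction. $\square$

The next lemma concerns the boundary exponent $p=-\alpha/(1-\alpha)$. That exponent has been studied in [JS, F13, F16, HSW], and we make no priority claim for this special case.

**Lemma 8.** *Let $0<b\le1$ and $h=b+1$. Then $Y_0=M_{b/h}^{\,h}$ is a GGC.*

*Proof.* We have $\mathbb EY_0^n=n!\binom{hn}{n}$. Lagrange inversion sums the series $\sum\binom{hn}n(-\lambda)^n$ for small $\lambda$. By analytic continuation, for all $\lambda>0$,
$$\mathbb Ee^{-\lambda Y_0}=\frac1{hv-b},\qquad\text{where }v=v(\lambda)>1\text{ solves }v^b(v-1)=\lambda .$$

The function $f(v)=b\log v+\log(v-1)$ has derivative $(hv-b)/(v(v-1))$. It is the Schwarz–Christoffel map of $\mathbb H$ onto the strip $\{0<\Im w<h\pi\}$ slit along $i\pi+(-\infty,\log t_0]$, where $t_0=b^b/h^h$. Thus $v(\lambda)=f^{-1}(\log\lambda)$ maps $\mathbb H$ into $\mathbb H$ and extends continuously to $\mathbb R$. It is real and greater than $b/h$ for $\lambda>-t_0$, and lies in $\mathbb H$ for $\lambda<-t_0$.

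Let $\Phi(\lambda)=\log(hv(\lambda)-b)$. Then $0<\Im\Phi<\pi$ on $\mathbb H$ and $\Phi(0)=0$. The Poisson formula gives
$$\Phi(\lambda)=\frac1\pi\int_{t_0}^\infty\Big(\frac1t-\frac1{t+\lambda}\Big)\theta(t)\,dt,\qquad\theta(t)=\arg\big(hv(-t)-b\big).$$
It suffices to show that $\theta$ is nondecreasing. In that case $\Phi(\lambda)=\int\log(1+\lambda/t)\,U(dt)$, where $U$ is carried by $[t_0,\infty)$ and $U([t_0,t])=\theta(t)/\pi$ for $t>t_0$.

Let $\omega=\arg v(-t)\in(0,\pi)$. It increases with $t$, because
$$\frac{d\log v}{d\log t}=\frac{v-1}{hv-b}\in\mathbb H .$$
Since $\arg(v-1)=\pi-b\omega$ and $hv-b=v+b(v-1)$, we get
$$h\cot\theta=\cot\omega-b\cot b\omega .$$
The derivative of the right side in $\omega$ is $b^2/\sin^2b\omega-1/\sin^2\omega$. This is at most $0$, because $\sin b\omega\ge b\sin\omega$. So $\theta$ is nondecreasing. $\square$

**Proposition 9.** *If $\alpha\le1/2$ and $b\ge\alpha/(1-\alpha)$, then $Z_\alpha^{-b}$ is a GGC.*

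This also follows from Lemma 8 and the power theorem of [Sj, WY]. We give an independent proof.

*Proof.* By (3) we may assume $b\le1$. Put $a=b/\alpha$ and $h=b+1$. The hypothesis says that $a\ge h$, and by Lemma 8 we may assume $a>h$. Comparing moments gives
$$Z_\alpha^{-b}\overset d=Y_0Y_1,\qquad Y_1=M_{h/a}^{\,a},\qquad \mathbb EY_1^s=\frac{\Gamma(1+as)}{\Gamma(1+hs)} .$$
By (1), $1/Y_1=Z_{h/a}^h$ is a GGC.

Let $L$ and $L_0$ be the Laplace transforms of $Z_\alpha^{-b}$ and $Y_0$. By Lemma 8 and (T1), the function
$$\lambda^{-1/h}L_0(1/\lambda)=\int_0^\infty e^{-x^h}g_{b/h}(\lambda^{1/h}x)\,dx$$
is HCM. It has a finite positive limit at $0$ and tends to $0$ at infinity. So it equals $C\,\mathbb Ee^{-\lambda W}$ for a GGC variable $W>0$. Consequently
$$L(1/\lambda)=\mathbb EL_0(Y_1/\lambda)=C\lambda^{1/h}\,\mathbb EF(\lambda W),\qquad F(x)=\mathbb E\big[Y_1^{-1/h}e^{-x/Y_1}\big].$$

Put $\sigma=1/h-1/a>0$. For $s>0$,
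$$\begin{aligned}\int_0^\infty x^{s+\sigma-1}F(x)\,dx&=\frac{\Gamma(s+\sigma)\Gamma(as)}{\Gamma(h(s+\sigma))}\\&=\frac ha\,\Gamma(s)\;\mathbb EY_1^s\;\frac{\Gamma(1+hs)\,\Gamma(1+\sigma+s)}{\Gamma(1+s)\,\Gamma(1+h\sigma+hs)} .\end{aligned}$$
The last ratio has kernel $(1-e^{-\sigma x})(\kappa_{1/h}-\kappa_1)$. By Lemma 6(ii), it equals $C\,\mathbb ET^{-s}$ with $T$ a GGC. By uniqueness of Mellin transforms, $x^\sigma F(x)=C\,\mathbb Ee^{-xV}$, where $V=T/Y_1$ is a GGC by (T2).

Monotone convergence now gives
$$L(1/\lambda)=C\lambda^{1/h}\,\mathbb E\big[(\lambda W)^{-\sigma}e^{-\lambda WV}\big]=\lim_{N\to\infty}C\lambda^{1/h}N^\sigma\,\mathbb Ee^{-\lambda W(V+N\Gamma_\sigma)} .$$
Each $W(V+N\Gamma_\sigma)$ is a GGC. Hence $L(1/\lambda)$ is HCM, and so is $L$. We conclude by (T1). $\square$

## 6. Positive powers: proof of Theorem 2(b) and (c)

The ratio $\mathbb EZ_\alpha^{-ps}$ has kernel $\kappa_{\alpha/p}-\kappa_{1/p}$. Put
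$$K_q(z)=\mathcal T(-\partial_q\kappa_q)(z)=\sum_{n\ge1}n\,(z^{-nq}-z^{-nq-1}).$$
Termwise Laplace inversion gives
$$K_q(1+y)=\frac1q\int_0^\infty e^{-yt}w_q(t)\,dt,\qquad w_q(t)=\sum_{n\ge1}(nq-t)\,\gamma_{nq}(t). \tag{6}$$
Note that $w_q=(t\,u_q)'$, where $u_q=\sum_{n\ge1}\gamma_{nq}$.

**Lemma 10.** *For $2\le q\le8$, we have $w_q\ge0$ on $(0,\infty)$.*

*Proof.* By continuity in $q$, we may assume that $q$ is not an integer. For $t\le q$, every term of (6) is nonnegative.

*The range $t=q+d$ with $0<d\le1$.* Only the first term is negative. The ratio of the second term to the absolute value of the first is
$$\frac{(q-d)(q+d)^q}{d}\,\frac{\Gamma(q)}{\Gamma(2q)} .$$
This decreases in $d\in(0,1]$, so it is at least $A(q)=(q-1)(q+1)^q\,\Gamma(q)/\Gamma(2q)$. The duplication formula and the inequality $\psi'(x)>1/x$ give
$$(\log A)''(q)=-\frac1{(q-1)^2}+\frac1{(q+1)^2}+\frac1{q+1}-\psi'(q+\tfrac12)<0 .$$
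Also $A(2)=3/2$ and $A(8)=301327047/259459200>1$. Hence $A>1$ on $[2,8]$, and $w_q(t)>0$.

*The range $t\ge q+1$.* The Laplace transform of $e^tu_q(t)$ is $1/(z^q-1)$. Cauchy's formula on the slit plane gives
$$\frac q{z^q-1}=\sum_{|j|<q/2}\frac{\omega_j}{z-\omega_j}+\int_0^\infty\frac{v\,\rho(dv)}{z+v},$$
where
$$\omega_j=e^{2\pi ij/q},\qquad\rho(dv)=\frac{\sin\pi q}{\pi}\,\frac{qv^{q-1}dv}{v^{2q}-2v^q\cos\pi q+1}.$$
In the variable $v^q$, the measure $|\rho|$ is a restriction of a Cauchy law, so its mass is at most $1$. Inverting the Laplace transform, multiplying by $te^{-t}$ and differentiating, we obtain
$$\begin{aligned}q\,w_q(t)=1&+\sum_{0<|j|<q/2}\omega_j\big(1+t(\omega_j-1)\big)e^{t(\omega_j-1)}\\&+\int_0^\infty v\big(1-t(1+v)\big)e^{-t(1+v)}\rho(dv).\end{aligned}$$
Since $t\ge3$, the integral has modulus at most
$$\sup_{v>0}\,tv(1+v)e^{-t(1+v)}\le e^{-t}\big(e^{-1}+4e^{-2}/t\big)<0.03 .$$

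Put $a_j=1-\cos(2\pi j/q)$. The $j$-th term of the sum has modulus $P(a_j,ta_j)$, where
$$P(a,b)=(1-2b+2b^2/a)^{1/2}e^{-b}.$$
The function $P$ decreases in $a$. For $a\le1$ it also decreases in $b\ge1$, since $\partial_bP^2=4(b-1)(1-b/a)e^{-2b}$.

Let $a_*=1-1/\sqrt2$. We have $a_1\ge a_*$ and $(q+1)a_1\ge9a_*$. For $q\le4$, the second inequality follows from $a_1\ge1$. On $[4,8]$, the function $(q+1)a_1=2(q+1)\sin^2(\pi/q)$ decreases, since its logarithmic derivative is
$$\frac1{q+1}-\frac2q\cdot\frac\pi q\cot\frac\pi q\le\frac1{q+1}-\frac{\pi}{2q}<0.$$
Its value at $q=8$ is $9a_*$. The terms $j=\pm1$ are thus each bounded by
$$P(a_*,9a_*)=(1+144a_*)^{1/2}e^{-9a_*}<0.471 .$$

There are at most four other terms. For these, the inequality $1-\cos x\ge2x/\pi$ on $[\pi/2,\pi]$ gives $a_j\ge8/q\ge1$ and $ta_j\ge9$. Each is therefore bounded by $P(1,9)=\sqrt{145}\,e^{-9}<0.002$. Altogether,
$$q\,w_q(t)\ge1-0.942-0.008-0.03>0.\qquad\square$$

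*Proof of Theorem 2(b).* By (1) we may assume $p<\alpha/2$. Put $m=\lfloor1/\alpha\rfloor$, $q_0=\alpha/p$ and $q_1=1/(mp)$. Then $2<q_0\le q_1\le8$, and
$$\kappa_{\alpha/p}-\kappa_{1/p}=(\kappa_{q_0}-\kappa_{q_1})+\sum_{n\ge1,\ m\nmid n}e^{-nq_1x}.$$
We have $\mathcal T(\kappa_{q_0}-\kappa_{q_1})=\int_{q_0}^{q_1}K_q\,dq$, which is CM by (6) and Lemma 10. By Lemmas 5 and 6(i), the kernel lies in $\mathcal G$. So $Z_\alpha^p$ is a GGC. The statement about $p\ge\alpha/4$ follows from $m\alpha>1/2$. $\square$

*Proof of Theorem 2(c).* We use the following observation. Suppose translates of GGCs converge weakly to a law whose Lévy measure on $(0,\infty)$ is $\ell(y)\,dy/y$, with $\ell$ continuous. Then $\ell$ is CM. Indeed, the Lévy measures converge vaguely on $(0,\infty)$, so the corresponding CM functions, being monotone, converge pointwise to $\ell$.

Suppose that $\alpha_n\to1$ and that each $X_n=Z_{\alpha_n}^{1/9}$ is a GGC. Let $X_{n,j}$ be independent copies of $X_n$, and let $N_n=\lfloor1/(9-9\alpha_n)\rfloor$. The kernel of $\mathbb EX_n^{-s}$ is $\kappa_{9\alpha_n}-\kappa_9$. By Malmsten's formula, $\sum_{j\le N_n}\log X_{n,j}$ converges in law to an ID variable with Lévy measure $(-\partial_q\kappa_q)|_{q=9}\,dx/x$.

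For i.i.d. arrays, such convergence is equivalent to convergence of the summed tails and of the summed truncated first and second moments [K, Chapter 15]. Since $e^x-1=x+x^2/2+O(x^3)$, these conditions pass to the array $X_{n,j}-1$. So $\sum_{j\le N_n}(X_{n,j}-1)$ converges to an ID law with the image Lévy measure $K_9(1+y)\,dy/y$.

These sums are translates of GGCs. Hence $K_9(1+y)$ is CM, and $w_9\ge0$ by (6). However,
$$\begin{aligned}e^{11}w_9(11)&=-2\,\frac{11^8}{8!}+7\,\frac{11^{17}}{17!}+16\,\frac{11^{26}}{26!}+\sum_{n\ge4}(9n-11)\frac{11^{9n-1}}{(9n-1)!}\\&<-10632+9948+48+1<0 .\end{aligned}$$
This is a contradiction. $\square$

**Remark.** If $1/\alpha\notin\mathbb N$, then $Z_\alpha^p$ is not a GGC for all sufficiently small $p>0$. Indeed, $(Z_\alpha^p-1)/p\to\log Z_\alpha$, whose Lévy measure is $(\kappa_\alpha-\kappa_1)\,dx/x$. The function $\kappa_\alpha-\kappa_1$ is not CM, because $\sum_n(\delta_{n\alpha}-\delta_n)$ has a negative atom at $1$ (compare [B92, §7.2]). The observation above then applies. So for these $\alpha$, "SD" cannot be replaced by "GGC" in Theorem 1.

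## 7. The HCM property: proof of Theorem 3

Let $r=|p|/\alpha$, $q=1/r$ and $\Lambda=q/\alpha$. The density of $M_\alpha^r$ is $qx^{q-1}g(x^q)$. By (T1), $Z_\alpha^p$ is HCM if and only if
$$G(x)=g(x^q)/g(0)$$
is the Laplace transform of a GGC. A reduction of this type is used in [BS16]. By (T4), for $s>0$,
$$\int_0^\infty x^{s-1}G(x)\,dx=\Gamma(s)\cdot\frac{\Gamma(1+rs)\,\Gamma(1-\alpha)}{\Gamma(1+s)\,\Gamma(1-\alpha+\alpha rs)} .$$
The last ratio has kernel
$$k(x)=\kappa_q(x)-\kappa_1(x)-e^{qx}\kappa_\Lambda(x).$$
If $k\in\mathcal G$, then $G(x)=\mathbb Ee^{-xW}$ with $W$ a GGC, and so $Z_\alpha^p$ is HCM. Since the HCM property is preserved when $|p|$ increases, the sufficient condition in Theorem 3 follows from the next two cases.

### 7.1. The case $r=3/2$, $\alpha\le1/3$

Here $\Lambda\ge2$, and summing geometric series gives
$$k(x)=\frac{e^{-2x/3}-e^{-x}}{1-e^{-2x}}+\sum_{n\ge0}\frac{e^{-(n\Lambda+4/3)x}-e^{-(n\Lambda+\Lambda-2/3)x}}{1-e^{-2x}} .$$
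Every term is in $\mathcal G$ by Lemma 6(iii). Hence $k\in\mathcal G$.

### 7.2. The case $r=1+\varepsilon$, where $\varepsilon=3\sqrt\alpha<1/2$

Put $\delta=1-q=q\varepsilon$. Then $q>2/3$, $\delta<1/3$ and $\Lambda=9q/\varepsilon^2>6/\varepsilon^2$. By the first equality in (5),
$$\mathcal Tk(z)=\int_Ez^{-u}du-\sum_{m\ge1}\int_{D_m}z^{-u}du,$$
where
$$E=\bigcup_{n\ge1}[nq,nq+\delta],\qquad D_m=[m\Lambda-q,\ m\Lambda-q+1].$$
Fix $t>0$ and write $f(u)=\gamma_u(t)$. By Lemma 5, it suffices to prove
$$\int_Ef\ \ge\ \sum_{m\ge1}\int_{D_m}f. \tag{7}$$

Let $N=\lceil2/\delta\rceil$ and $H=Nq$. Then $H\le(2+\delta)/\varepsilon\le7/(3\varepsilon)$. Let $D_m^*$ be the closed $H$-neighbourhood of $D_m$. These neighbourhoods are disjoint, since $2H+1<3/\varepsilon^2<\Lambda$. Every $u\in D_m^*$ satisfies
$$u-1\ge\Lambda-H-2\ge\varepsilon^{-2}\big(6-\tfrac76-\tfrac12\big)>4/\varepsilon^2 .$$
On $D_m^*$ we therefore have
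$$(\log f)''(u)=-\psi'(u)\ge-\frac1{u-1}\ge-\frac{\varepsilon^2}4.$$

Let $u_m$ maximize $f$ on $D_m$. Put $V_m=[u_m,u_m+H]$ if $f'(u_m)\ge0$, and $V_m=[u_m-H,u_m]$ otherwise. Then $V_m\subset D_m^*$. By Taylor's formula, for $u\in V_m$,
$$f(u)\ge f(u_m)e^{-\varepsilon^2H^2/8}\ge f(u_m)e^{-49/72}>\tfrac12f(u_m).$$
The interval $V_m\subset[q,\infty)$ has length $Nq$, so it meets $E$ in a set of measure $N\delta\ge2$. Hence
$$\int_{E\cap D_m^*}f\ \ge\ f(u_m)\ \ge\ \int_{D_m}f .$$
Summing over $m$ proves (7). This establishes the sufficient condition and the upper bound in Theorem 3.

### 7.3. The lower bound

Suppose that $Z_\alpha^p$ is HCM. Then $G$ is the Laplace transform of a GGC, so
$$-xG'(x)/G(x)=ax+\int\frac{x}{x+t}\,U(dt).$$
The right side has nonnegative imaginary part on $\mathbb H$. Equivalently,
$$\Im\frac{zg'(z)}{g(z)}\le0\qquad\text{for }0<\arg z<\pi q . \tag{8}$$

Put $F_\alpha(u)=e^{u/\alpha}g_\alpha(u/\alpha)$. By (4), as $\alpha\to0$,
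$$uF_\alpha(u)=\frac1{2\pi i}\int_{\rm Ha}\exp\Big(\zeta-u\,\frac{\zeta^\alpha-1}\alpha\Big)d\zeta\ \longrightarrow\ \frac1{2\pi i}\int_{\rm Ha}e^\zeta\zeta^{-u}d\zeta=\frac1{\Gamma(u)} .$$
The convergence is locally uniform in $u\in\mathbb C$. To see this, take the contour in $|\zeta|\ge1$, where $|\zeta^\alpha-1|/\alpha\le|\zeta|^{1/2}|\log\zeta|$ for $\alpha\le1/2$, and use dominated convergence.

Thus, near $u=-1$, $F_\alpha(u)$ converges uniformly to $1/\Gamma(1+u)$, which has a simple zero at $-1$. By Hurwitz's theorem, for small $\alpha$ the function $F_\alpha$ has exactly one zero $u_\alpha$ in $|u+1|<1/2$. This zero is real by symmetry, and $u_\alpha\to-1$. Moreover,
$$\frac{F_\alpha'(u)}{F_\alpha(u)}=\frac1{u-u_\alpha}+O(1)$$
uniformly on $|u+1|\le1/4$.

Fix $c\in(0,1)$, and take $u=u_\alpha+ic\sqrt\alpha$ and $z=u/\alpha$. Then, for small $\alpha$,
$$\Im\frac{zg'(z)}{g(z)}=\Im\Big(-\frac u\alpha+\frac{uF_\alpha'(u)}{F_\alpha(u)}\Big)=\frac1{\sqrt\alpha}\Big(\frac{|u_\alpha|}c-c\Big)+O(1)>0 .$$
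By (8), we must have
$$\pi q\le\arg u=\pi-(c+o(1))\sqrt\alpha,$$
where the $o(1)$ term does not depend on $p$. Since $|p|=\alpha/q$, this gives
$$p_*(\alpha)\ge\alpha+\Big(\frac c\pi+o(1)\Big)\alpha^{3/2}.$$
Letting $c\uparrow1$ completes the proof of Theorem 3. $\square$
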